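\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\RR{{\bf R}}
\newcommand\kp{\kappa}
\newcommand\om{\omega}
\newcommand\lm{\lambda}
\newcommand\Lm{\Lambda}
\newcommand\Te{\Theta}
\newcommand\dl{\delta}
\newcommand\ep{\varepsilon}
\newcommand\pd{\partial}
\newcommand\wh{\widehat}
\newcommand\td{\widetilde}
\newcommand\ol{\overline}
\newcommand\Nr[1]{\lVert#1\rVert}

\begin{document}

\title[Controllability of Kirchhoff rods]
{Global exact controllability of a Kirchhoff rod\\ in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirchhoff's equations describe the motion of an inextensible and unshearable elastic rod in space.
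We prove that a force and a torque at one end can steer the rod from any state of finite energy to any other, the opposite end being free or clamped.
No smallness is assumed.
Every time $T>2L/c$ suffices, where $L$ is the length and $c$ the least wave speed, and this bound is optimal.
The main step is that the Cauchy problem with arc length as evolution variable is globally solvable for arbitrary data.
\end{abstract}

\maketitle

\section{Introduction and results}

A {\em Kirchhoff rod} is a curve $r:[0,L]\to\RR^3$ with a frame $R:[0,L]\to SO(3)$ such that $r_s=Re$, where $e$ is a fixed unit vector.
For a moving rod, the strain $\kp$, the angular velocity $\om$ and the moment $M$ are defined by
\begin{equation}
R_s=R\wh\kp,\qquad R_t=R\wh\om,\qquad M=B(\kp-\kp^0),
\end{equation}
where $\wh ab=a\times b$.
The stiffness $B$ and the rotary inertia $J$ are arbitrary constant, symmetric, positive definite matrices.
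The smooth function $\kp^0(s)$ gives the natural shape.
With unit mass density and constant gravity $g$, the equation of motion is
\begin{equation}
\label{eq:rod}
r_{tt}=n_s+g,\qquad (RJ\om)_t=(RM)_s+r_s\times n,\qquad r_s=Re;
\end{equation}
see \cite{A,CD}.
The contact force $n$ is the Lagrange multiplier of the constraint.
As usual, self-contact is ignored.
We denote by $c^2$ the least eigenvalue of $J^{-1}B$, with $c>0$.

For the initial value problem, global solutions were obtained by R.~Caflisch and J.~Maddocks \cite{CM} (plane rods), and by N.~Koiso and M.~Sugimoto \cite{KS} (closed wires without twist).
N.~Koiso \cite{K} treated closed wires in a Riemannian manifold.

Our subject is the control problem.
At $s=0$ we impose one of the conditions
\begin{equation*}
{\rm(F)}\quad n=M=0\ \ \text{(free)},\qquad\qquad
{\rm(C)}\quad r=0,\ R={\rm Id}\ \ \text{(clamped)}.
\end{equation*}
The force and the torque at $s=L$ are the controls.
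Can every state be steered to every other, and in what time?

For one-dimensional hyperbolic systems, M.~Cirin\`a \cite{Ci} and T.~Li \cite{L} proved local controllability by exchanging the roles of time and space.
E.~Zuazua \cite{Z} used energy estimates in the space direction for semilinear wave equations with nearly linear growth.
N.~Petit and P.~Rouchon \cite{PR} parametrized the motions of the linearized heavy chain by the path of its free end.
For extensible and shearable rods, which obey a hyperbolic system, there are local results such as \cite{LRW}.
The recent paper \cite[\S5.3]{Th} notes that only local results have been established for these rods, and obtains controllability with forces distributed along the whole rod.
For wave maps from a circle, J.-M.~Coron, J.~Krieger and S.~Xiang \cite{CKX} proved global controllability in sufficiently large time.

Equation \eqref{eq:rod} is not hyperbolic in $t$, because a force at one end is felt at once along the whole rod.
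We know of no exact controllability theorem for it, even near a state of rest.
We prove a global one.

A {\em state} is a quadruple $(r,R,v,\om)$ of functions of $s$ with $R\in H^1$, $\om\in L^2$, $r_s=Re$ and $v_s=R(\om\times e)$.
These are the positions and velocities of finite energy.
Under (C) we also require $r(0)=v(0)=0$ and $R(0)={\rm Id}$.
A {\em motion} on a time interval $I$ is a distributional solution of \eqref{eq:rod} such that $\om,\kp\in C(I;L^2(0,L))$ and
\begin{equation}
\label{eq:class}
r\in H^2,\qquad R\in H^1,\qquad
n,\ \ \kp\times\om,\ \ \kp\times M-\om\times J\om\ \in L^2
\end{equation}
on $(0,L)\times I'$ for every compact interval $I'\subset I$.
Its state at time $t$ is $(r,R,r_t,\om)(\cdot,t)$.
Its {\em controls} are the traces of $R^Tn$ and $M$ at $s=L$.
They are locally square integrable (Lemma \ref{lem:majorant}).
Under (F) or (C), the initial state and the controls determine the motion (Proposition \ref{prop:t-local}).
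We call a state {\em smooth} if it is the state at $t=0$ of a $C^\infty$ motion which is defined near $t=0$ and satisfies the chosen end condition.

\begin{theorem}[Theorems \ref{thm:control} and \ref{thm:sharp}]
\label{thm:A}
Assume {\rm(F)} or {\rm(C)}.
\begin{enumerate}
\item If $T>2L/c$, any two states are joined by a motion on $[0,T]$, with controls in $L^2(0,T)$.
Two smooth states are joined by a $C^\infty$ motion.
\item Under {\rm(C)}, any two states are also joined in time $T=2L/c$.
\item If $T<2L/c$, there are two states which no motion on $[0,T]$ joins.
\end{enumerate}
\end{theorem}

Thus the control time does not depend on the energy, the twist or the shape of the two states.
We do not decide the case $T=2L/c$ under (F), and the initial state used in (3) is not smooth.
Parts (1) and (2) rest on the following result.

\begin{theorem}[Theorem \ref{thm:s-global}]
\label{thm:B}
The values of $r$, $R$, $n$, $M$ at $s=0$ can be prescribed arbitrarily for $t\in\RR$, in $H^2_{\rm loc}$, $H^1_{\rm loc}$, $L^2_{\rm loc}$, $L^2_{\rm loc}$ respectively.
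They determine a unique motion of the whole rod.
Its value at $(s,t)$ depends only on the data on $[t-s/c,t+s/c]$.
\end{theorem}

In particular, the motions with a free end correspond bijectively to the paths of that end in $\RR^3\times SO(3)$.
In the language of \cite{FL,PR}, the position and orientation of the tip form a flat output, valid for all motions.

The paper is organized in the following way.
In section \ref{sec:decomp}, we replace \eqref{eq:rod} by a wave system (W) for $(\om,M)$ and an ordinary differential system (O) for the force.
This is a version for framed curves of the decomposition in \cite{KS} and \cite[\S2]{K}.
With $s$ as evolution variable, the coupled system is semilinear hyperbolic, and its quadratic terms only multiply waves of different speeds.
In section \ref{sec:local}, we solve it locally in $s$ and in $t$ by the bilinear estimate for such products, an idea due to L.~Tartar \cite{T}.
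In section \ref{sec:global}, we continue the solutions globally.
The essential point is Lemma \ref{lem:energy}.
The natural energy in the direction $s$ contains the tension, which has no sign, and we bound its contribution by using the constraint.
In section \ref{sec:control}, we prove Theorem \ref{thm:A}.

\section{Decomposition of the equation of motion}
\label{sec:decomp}

We use the following product rule, which is checked by mollifying $G$.
If $u,v,f\in L^2$, $u_t-v_s=f$, and $G\in H^1\cap L^\infty$ is matrix valued, then
\begin{equation}
\label{eq:product}
(Gu)_t-(Gv)_s=Gf+G_tu-G_sv .
\end{equation}

We define two constant matrices by
\[
\Lm a:=(J^{-1}a)\times e,\qquad Pa:=\Lm(e\times a).
\]
Since $b\cdot Pa=(e\times b)\cdot J^{-1}(e\times a)$, the matrix $P$ is symmetric and non-negative.
For a motion we put
\[
\tau:=Re,\qquad N:=R^Tn,\qquad \Te:=R^Tn_s-\Lm M .
\]
Apply \eqref{eq:product} with $G=R^T$ to the second equation of \eqref{eq:rod} and to $R_{st}=R_{ts}$.
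This gives
\begin{equation}
\tag{W}
\left\{
\begin{aligned}
J\om_t-M_s&=\kp\times M-\om\times J\om+e\times N,\\
M_t-B\om_s&=B(\kp\times\om).
\end{aligned}
\right.
\end{equation}
Next, $\tau_t=R(\om\times e)=R\Lm J\om$.
Applying \eqref{eq:product} with $G=R\Lm$ to the first line of (W), we get
\begin{equation}
\label{eq:tau}
\begin{aligned}
&\tau_{tt}-(R\Lm M)_s=R(PN+\Phi),\\
&\Phi:=\Lm(\kp\times M-\om\times J\om)+\om\times(\om\times e)-\kp\times\Lm M .
\end{aligned}
\end{equation}
As $\tau_{tt}=n_{ss}$, the left hand side is $(R\Te)_s$.
Hence
\begin{equation}
\tag{O}
\left\{
\begin{aligned}
N_s&=-\kp\times N+\Te+\Lm M,\\
\Te_s&=-\kp\times\Te+PN+\Phi .
\end{aligned}
\right.
\end{equation}
With $\kp=\kp^0+B^{-1}M$, equations (W) and (O) form a closed system for
\[
U=(w,z),\qquad w:=(\om,M),\qquad z:=(N,\Te).
\]
We call it {\em the coupled system}.
Note that (O) contains no time derivative, and that $U=0$ is a solution.

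We give $w$ the norm $|w|^2=\om\cdot J\om+M\cdot B^{-1}M$, and write (W) as
\[
w_t+Aw_s=f,\qquad A(\om,M):=(-J^{-1}M,-B\om).
\]
The matrix $A$ is symmetric for this norm.
Its eigenvalues $\lm$ are the numbers whose squares are eigenvalues of $J^{-1}B$, so $\min|\lm|=c$.
Let $w_\lm$ be the component of $w$ in the eigenspace of $\lm$.
Then $(\pd_t+\lm\pd_s)w_\lm=f_\lm$.

\begin{lemma}
\label{lem:null}
The quadratic parts of $f$ and $\Phi$ are sums of bilinear expressions in $(w_\lm,w_\mu)$ with $\lm\ne\mu$.
\end{lemma}

\begin{proof}
Put $k=B^{-1}M$.
The quadratic parts are linear images of
\[
k\times\om,\qquad k\times M-\om\times J\om,\qquad \om\times(\om\times e)-k\times\Lm M .
\]
It suffices to show that these vanish on each eigenspace.
If $Aw=\lm w$, then $\om=-\lm k$, $M=\lm^2Jk$ and $\Lm M=\lm^2k\times e$.
Substitution gives $0$ in each case.
\end{proof}

A function $u(y,x)$ has the {\em majorant} $u^*\in L^2(\RR)$ along $\pd_y+\mu\pd_x$ if $|u(y,x)|\le u^*(x-\mu y)$ almost everywhere.
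Then $u$ is bounded in $L^2$ on almost all lines of any fixed transversal direction.
If $v$ has the majorant $v^*$ along $\pd_y+\nu\pd_x$ with $\nu\ne\mu$, a linear change of variables gives
\begin{equation}
\label{eq:bilinear}
\Nr{\,|u||v|\,}_{L^2}\le|\mu-\nu|^{-1/2}\Nr{u^*}_{L^2}\Nr{v^*}_{L^2}.
\end{equation}

A {\em solution} of the coupled system on a time interval $I$ means a distributional solution such that $w\in C(I;L^2)$, and such that $U$ and the right hand sides of (W) and (O) are square integrable over compact time intervals.

\begin{lemma}
\label{lem:majorant}
Every motion gives a solution of the coupled system.
For any solution and any compact time interval, $w_\lm$ has a majorant along $\pd_t+\lm\pd_s$, and $z$ has a majorant along $\pd_s$.
The traces $U(s,\cdot)$ belong to $L^2_{\rm loc}$ and depend continuously on $s\in[0,L]$.
\end{lemma}

\begin{proof}
For a motion, $f\in L^2$ by \eqref{eq:class}.
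On a short time interval, each characteristic segment of $w_\lm$ meets the initial or the final line.
On the segment, $|w_\lm|$ is at most its value at that end plus the integral of $|f_\lm|$.
This is a majorant.
Longer intervals are subdivided.

Now $\Phi\in L^2$ by Lemma \ref{lem:null} and \eqref{eq:bilinear}.
So $RN$, $R\Te$ and their $s$-derivatives are in $L^2$, and $\sup_s|z|$ is square integrable in $t$.
Since $\kp\in C(I;L^2)$, the right hand sides of (O) are in $L^2$.

The majorants of a general solution are obtained in the same way.
The assertion on traces follows by integrating along characteristics.
\end{proof}

\begin{proposition}
\label{prop:restore}
Every solution of the coupled system comes from a motion.
The motion is unique once $R$, $r$ and $r_t$ are prescribed at one point $(0,t_0)$.
It is $C^\infty$ if the solution is.
\end{proposition}

\begin{proof}
Define $R$ by $R_t=R\wh\om$ on $s=0$, and then by $R_s=R\wh\kp$ for each $t$.
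We claim that $R_t=R\wh\om$ everywhere.

Let $\kp^\ep$, $\om^\ep$ be mollifications in $t$.
Define $R^\ep$ from them in the same way, starting from the value of $R$ at a point $(0,t_1)$ with $t_1$ interior to $I$.
Write $R^\ep_t=R^\ep\wh\Omega$.
Then $\Omega_s=\kp^\ep_t-\kp^\ep\times\Omega$, while (W) gives $\om^\ep_s=\kp^\ep_t-(\kp\times\om)^\ep$.
Hence
\[
\{R^\ep(\Omega-\om^\ep)\}_s=R^\ep\{(\kp\times\om)^\ep-\kp^\ep\times\om^\ep\},
\qquad (\Omega-\om^\ep)|_{s=0}=0 .
\]
The right hand side tends to $0$ in $L^1_{\rm loc}$, and $R^\ep\to R$ locally uniformly.
This proves the claim.

Put $n=RN$.
Then \eqref{eq:product} gives the second equation of \eqref{eq:rod} and \eqref{eq:tau}.
Together with (O), this gives $n_s=R(\Te+\Lm M)$ and $n_{ss}=\tau_{tt}$.
Define $r$ by $r_s=\tau$ and $r_{tt}(0,\cdot)=n_s(0,\cdot)+g$.
The distribution $r_{tt}-n_s-g$ is independent of $s$.
Tested against a function of $t$, it is continuous in $s$ and vanishes at $s=0$.
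So it is zero, and $r\in H^2$.

All these definitions are forced, and they preserve smoothness.
\end{proof}

\section{Local existence}
\label{sec:local}

\subsection{Estimation for transport equations}

In this subsection $y\in[0,\dl]$ is the evolution variable, $\dl\le1$, and $x$ runs over $\RR$ or a fixed circle.
Let $u=(u_j)$ have finitely many mutually orthogonal vector components with distinct speeds $\mu_j$.
Put $(Du)_j=(\pd_y+\mu_j\pd_x)u_j$ and
\begin{equation}
\begin{aligned}
X_\dl&:=\{u\in C([0,\dl];L^2)\mid Du\in L^2\},\\
\Nr u_{X_\dl}&:=\Nr{u(0)}_{L^2}+\dl^{1/2}\Nr{Du}_{L^2}.
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem:X}
We have $\sup_y\Nr{u(y)}_{L^2}\le\Nr u_{X_\dl}$.
Moreover, with $C$ independent of $\dl$,
\[
\begin{aligned}
\Nr{\,|u_j||v_k|\,}_{L^2}&\le C\Nr u_{X_\dl}\Nr v_{X_\dl}&&(j\ne k),\\
\Nr{u_j(\cdot,x)}_{L^2(0,\dl)}&\le C\Nr u_{X_\dl}&&(\mu_j\ne0).
\end{aligned}
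\]
\end{lemma}

\begin{proof}
The function
\[
u_j^*(x)=|u_j(0,x)|+\int_0^\dl|(Du)_j(y,x+\mu_jy)|\,dy
\]
is a majorant of $u_j$, and $\Nr{(u_j^*)_j}_{L^2}\le\Nr u_{X_\dl}$.
The estimates follow as in \eqref{eq:bilinear}.
On the circle, the changes of variables have bounded multiplicity because $\dl\le1$.
\end{proof}

\begin{lemma}
\label{lem:fixed}
For each $\dl\le1$, let $G:X_\dl\to L^2$ be a smooth map.
Assume that $\Nr{G(u)}+\Nr{G'(u)}\le C(\rho)$ for $\Nr u_{X_\dl}\le\rho$, with $C(\rho)$ independent of $\dl$.
Then for every $K$ there is $\dl>0$ such that
\[
Du=G(u),\qquad u(0)=u_0
\]
has a solution in $X_\dl$ whenever $\Nr{u_0}_{L^2}\le K$.
The solution depends smoothly on $u_0$, and on any parameter on which $G$ depends smoothly.
\end{lemma}

\begin{proof}
Take $\dl^{1/2}C(K+1)\le1/2$.
The map which sends $u$ to the solution $v$ of $Dv=G(u)$, $v(0)=u_0$ is a contraction of the ball of radius $K+1$ into its interior.
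Smooth dependence follows from the implicit function theorem.
\end{proof}

\subsection{Local existence in the direction $s$}

We write the coupled system as
\begin{equation}
\label{eq:side}
(\pd_s+\lm^{-1}\pd_t)w_\lm=\lm^{-1}f_\lm,\qquad \pd_sz=\text{(right hand side of (O))},
\end{equation}
and take $(y,x)=(s,t)$.
The speeds are the numbers $1/\lm$ for $w$, and $0$ for $z$.

\begin{proposition}
\label{prop:s-local}
\begin{enumerate}
\item For $s_0\in[0,L)$ and $U(s_0,\cdot)\in L^2(\RR)$, system \eqref{eq:side} has a solution of class $X_\dl$ for $s_0\le s\le\min\{s_0+\dl,L\}$.
Here $\dl$ depends only on a bound for $\Nr{U(s_0,\cdot)}_{L^2}$, and the solution depends smoothly on the data.
\item If two solutions agree on $\{0\}\times(t_1,t_2)$, they agree on the region $t_1+s/c<t<t_2-s/c$.
\end{enumerate}
\end{proposition}

\begin{proof}
The right hand side of \eqref{eq:side} consists of linear terms with bounded coefficients, products of $w_\lm$ and $w_\mu$ with $\lm\ne\mu$, and products of $w_\lm$ and $z$.
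So (1) follows from Lemmas \ref{lem:X} and \ref{lem:fixed}.

For (2), let $u$ be the difference.
Let $m$ be the $L^2$ norm of $Du$ on the part $s<\dl$ of the region.
Characteristics stay in the region as $s$ decreases, so the components of $u$ have majorants of norm at most $\dl^{1/2}m$ there.
By Lemma \ref{lem:majorant} and \eqref{eq:bilinear}, $m\le C\dl^{1/2}m$, where $C$ depends only on the majorants of the two solutions.
Hence $m=0$ for small $\dl$.
We repeat the argument with the same $\dl$.
\end{proof}

\subsection{Estimation for $\rm(O)$}

For the evolution in $t$, we solve (O) at each fixed time as a boundary value problem.
The boundary conditions are $N(L)=F$ and
\begin{equation}
\label{eq:bc}
N(0)=0\quad\text{under (F)},\qquad\qquad \Te(0)=b\quad\text{under (C)}.
\end{equation}
A motion satisfying (C) has $b=-g-\Lm M(0,t)$.

\begin{lemma}
\label{lem:O}
For $w\in L^2(0,L)$ and $F,b\in\RR^3$, this problem has a unique solution $z\in C[0,L]$.
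It has the form $z=Z_0(w)+Z_1(w)F+Z_2(w)b$.
The maps $Z_i$ are smooth from $L^2$ to $C[0,L]$, and they and their first derivatives are bounded on bounded sets.
\end{lemma}

\begin{proof}
Let $R_s=R\wh\kp$, $R(0)={\rm Id}$.
The maps $w\mapsto R\in C[0,L]$ and $w\mapsto\Phi\in L^1$ are smooth, and bounded together with their first derivatives on bounded sets.
For $n=RN$ and $\theta=R\Te$, the system reads
\[
n_s=\theta+R\Lm M,\qquad \theta_s=Hn+R\Phi,\qquad H:=RPR^T\ge0 .
\]
Let $(n_1,\theta_1)$ be the solution of the same boundary value problem with $H$ replaced by $0$.
It is given by two integrations.
The remaining problem for $\nu=n-n_1$ is
\[
-\nu_{ss}+H\nu=-Hn_1,\qquad \nu(L)=0,
\]
with $\nu(0)=0$ under (F) and $\nu_s(0)=0$ under (C).
Since $H\ge0$ is bounded, this problem is coercive in $H^1$, uniformly in $R$.
So the operator has a uniformly bounded inverse from $L^2$ to $H^2$, which depends smoothly on $H$.
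Finally, $\theta=\theta_1+\nu_s$.
\end{proof}

\subsection{Local existence in the direction $t$}

\begin{proposition}
\label{prop:t-local}
Assume {\rm(F)} or {\rm(C)}.
\begin{enumerate}
\item Two motions with the same controls and the same state at one time coincide.
\item Let $F,m\in C_0^\infty(\RR;\RR^3)$.
For every state at time $t_0$, there is a motion on $[t_0,t_0+\dl]$ with $N(L,\cdot)=F$ and $M(L,\cdot)=m$.
Here $\dl$ depends only on $F$, $m$ and a bound for $\Nr{w(t_0)}_{L^2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with (2).
Put $\ol M=(s/L)m(t)$, $\td M=M-\ol M$ and $\td w=(\om,\td M)$.
We extend $\om$ evenly and $\td M$ oddly across $s=L$.
Across $s=0$ we do the same under (F), and use the opposite parities under (C).
This gives functions on the circle $\RR/4L{\bf Z}$.
The operator $\pd_t+A\pd_s$ preserves these parities, and they encode the boundary conditions for $\td w$.
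We work in the corresponding closed subspace of $X_\dl$, with $(y,x)=(t-t_0,s)$.

For $\td w$ in this subspace, define $z(t)$ by Lemma \ref{lem:O} with $b=-g-\Lm M(0,t)$.
Let $G(\td w)$ be the function $f-(\pd_t+A\pd_s)(0,\ol M)$ on $(0,L)$, extended with the same parities.
By Lemma \ref{lem:X}, $b$ is a bounded affine function of $\td w$ with values in $L^2(t_0,t_0+\dl)$.
Hence Lemmas \ref{lem:null}, \ref{lem:X} and \ref{lem:O} show that $G$ satisfies the assumption of Lemma \ref{lem:fixed}, with $t_0$ as a smooth parameter.

The fixed point is a solution of the coupled system, because $\Phi\in L^2$ and $\sup_s|z|$ is square integrable in $t$.
Proposition \ref{prop:restore} turns it into a motion with the given initial state.
Under (C) we have $\om=0$ and $r_{tt}=\Te+\Lm M+g=0$ at $s=0$, so the end remains clamped.

For (1), the difference $u$ of the two functions $w$ satisfies the homogeneous boundary conditions.
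So it extends to an element of $X_\dl$ with zero initial value.
By Lemma \ref{lem:O}, the difference of the two functions $z$ at time $t$ is at most
\[
C\bigl(1+|F(t)|+|M(0,t)|\bigr)\Nr{u(t)}_{L^2}+C|u(0,t)|,
\]
where $F\in L^2_{\rm loc}$ is the common force and $M$ is the moment of one of the motions.
The quadratic terms are estimated by Lemma \ref{lem:majorant} and \eqref{eq:bilinear}.
We get $\Nr{Du}_{L^2}\le C\Nr u_{X_\dl}=C\dl^{1/2}\Nr{Du}_{L^2}$, so $u=0$ for small $\dl$.
We iterate this argument, and treat earlier times by the symmetry $t\mapsto-t$.
\end{proof}

\section{Existence of global solutions}
\label{sec:global}

\subsection{The direction $s$}

Let $U(0,\cdot)\in L^2(\RR)$ have compact support.
Suppose that repeated use of Proposition \ref{prop:s-local} gives a solution for $0\le s<s_*\le L$.
Comparing it with the solution $0$, we see that the supports of all $U(s,\cdot)$ lie in a fixed compact subset of a bounded open interval $I$.
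In this subsection, $\Nr\cdot$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(I)$.

\begin{lemma}
\label{lem:energy}
$\Nr{w(s)}$ is bounded on $[0,s_*)$.
\end{lemma}

\begin{proof}
The coupled system does not contain $g$.
So we may take the motion given by Proposition \ref{prop:restore} with $g=0$.
Put
\[
E(s):=\frac12\int_I(\om\cdot J\om+\kp\cdot B\kp)\,dt .
\]
System (W) can be written as
\[
\begin{aligned}
B\kp_s-J\om_t&=B\kp^0_s-\kp\times M+\om\times J\om-e\times N,\\
\om_s-\kp_t&=-\kp\times\om .
\end{aligned}
\]
We multiply these by $\kp$ and $J\om$ respectively, and add them.
This is justified by mollification in $t$, since the right hand sides are in $L^2$.
The cubic terms cancel, and $\kp\cdot(e\times N)=n\cdot\tau_s$.
As $\om$ vanishes near $\pd I$, we obtain
\begin{equation}
\label{eq:Es}
E'(s)=-\langle n,\tau_s\rangle+\langle\kp,B\kp^0_s\rangle .
\end{equation}
This is a form of the balance law associated with translation in $s$; compare \cite{MD}.
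The last term is at most $C(1+E)$.

To treat the other term, let $a:=r_{tt}(0,\cdot)$ and
\[
u(s):=r_t(s,\cdot)-r_t(0,\cdot)=\int_0^s\tau_t(\sigma)\,d\sigma .
\]
Then $n_s=a+u_t$, and $u$ vanishes near $\pd I$.
Integration by parts in $s$ gives
\begin{equation}
\label{eq:parts}
\begin{aligned}
-\int_0^s\langle n,\tau_s\rangle\,d\sigma
&=\langle n(0),\tau(0)-\tau(s)\rangle
+\int_0^s\langle a,\tau(\sigma)-\tau(s)\rangle\,d\sigma\\
&\qquad+\int_0^s\langle u_t(\sigma),\tau(\sigma)-\tau(s)\rangle\,d\sigma .
\end{aligned}
\end{equation}
Since $|\tau|=1$, the first two terms are bounded by the data at $s=0$.
In the third we integrate by parts in $t$ and use $\tau_t=u_s$.
It becomes
\[
-\frac12\Nr{u(s)}^2+\int_0^s\langle u(\sigma),\tau_t(s)\rangle\,d\sigma
\le L\Nr{\om(s)}\int_0^s\Nr{\om(\sigma)}\,d\sigma ,
\]
which is at most $\frac12E(s)+C\int_0^sE$.
Therefore $E(s)\le C+C\int_0^sE$, and Gronwall's inequality proves the lemma.
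\end{proof}

\begin{lemma}
\label{lem:force}
$\Nr{z(s)}$ is bounded on $[0,s_*)$.
\end{lemma}

\begin{proof}
Let $K$ be a bound of $\Nr{w(s)}$.
The terms $\kp\times N$ and $\kp\times\Te$ in (O) do not change $|z|$.
So Lemma \ref{lem:null} gives
\[
\pd_s|z|\le C\Bigl(|z|+|w|+\sum_{\lm\ne\mu}|w_\lm||w_\mu|\Bigr).
\]
On an interval $[s_0,s_0+\dl]\subset[0,s_*)$ with $\dl\le1$, put $W=\Nr w_{X_\dl}$ and $Z=\sup_s\Nr{z(s)}$.
By \eqref{eq:side} and Lemma \ref{lem:X},
\[
\begin{aligned}
W&\le K+C\dl^{1/2}W^2+C\dl(K+Z),\\
Z&\le\Nr{z(s_0)}+C\dl^{1/2}W^2+C\dl(K+Z).
\end{aligned}
\]
Choose $\dl_0\le1$ with $C\dl_0^{1/2}(K+1)^2+C\dl_0(K+1)\le1/2$.
Both $W$ and $Z$ are continuous in $\dl$.
Hence the inequalities $W\le K+1$ and $Z\le\Nr{z(s_0)}+1$ persist as long as $\dl\le\dl_0/(1+\Nr{z(s_0)})$.

Thus we can take successive steps of lengths $\dl_0/(j+\Nr{z(0)})$, $j=1,2,\dots$, and $\Nr z$ increases by at most $1$ in each step.
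The sum of these lengths diverges, so finitely many steps cover $[0,s_*)$.
\end{proof}

\begin{theorem}
\label{thm:s-global}
Let $r^0\in H^2_{\rm loc}(\RR;\RR^3)$, $R^0\in H^1_{\rm loc}(\RR;SO(3))$ and $n^0,M^0\in L^2_{\rm loc}(\RR;\RR^3)$.
There is a unique motion on $\RR$ with
\[
(r,R,n,M)|_{s=0}=(r^0,R^0,n^0,M^0).
\]
It is $C^\infty$ if the data are.
Two motions whose data agree on $(t_1,t_2)$ agree on the region $t_1+s/c<t<t_2-s/c$.
\end{theorem}

\begin{proof}
Define $\om^0$ by $R^0_t=R^0\wh{\om^0}$.
The data determine
\[
U(0,\cdot)=\bigl(\om^0,\ M^0,\ (R^0)^Tn^0,\ (R^0)^T(r^0_{tt}-g)-\Lm M^0\bigr).
\]
Suppose first that this function has compact support.
By Lemmas \ref{lem:energy} and \ref{lem:force} and Proposition \ref{prop:s-local}\,(1), the solution extends to $s=L$.
It is obtained in finitely many steps, so it depends smoothly on the data as an element of $C([0,L];L^2(\RR))$.
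The system is invariant under translation in $t$, and translation acts smoothly in $L^2$ on data in $C_0^\infty$.
For such data, all $\pd_t^jU$ therefore belong to $C([0,L];L^2(\RR))$.
Then \eqref{eq:side} gives $U\in C^\infty$.

In general, we multiply $U(0,\cdot)$ by smooth cut-off functions equal to $1$ on $[-j,j]$.
By Proposition \ref{prop:s-local}\,(2), the solutions are eventually independent of $j$ on each compact set.
Proposition \ref{prop:restore} gives the motion.

The last assertion, and hence uniqueness, follows from Proposition \ref{prop:s-local}\,(2) and the equations $R_s=R\wh\kp$, $r_s=Re$.
\end{proof}

\subsection{The direction $t$}

\begin{proposition}
\label{prop:t-global}
Assume {\rm(F)} or {\rm(C)}.
Every state is the state at $t=0$ of a motion on $\RR$ satisfying the end condition.
If the state is smooth, the motion can be chosen $C^\infty$.
\end{proposition}

\begin{proof}
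Take controls $F,m\in C_0^\infty$.
In the notation of Proposition \ref{prop:t-local}, put
\[
\mathcal E(t):=\frac12\int_0^L\bigl(|r_t|^2+|\td w|^2\bigr)\,ds .
\]
We have $\om\cdot(e\times N)=n\cdot r_{st}$ and $\om\cdot(\kp\times\td M)+\td M\cdot(\kp\times\om)=0$.
Moreover, $\om\cdot\td M$ vanishes at both ends, and $n\cdot r_t$ vanishes at $s=0$.
Hence
\[
\mathcal E'=(n\cdot r_t)|_{s=L}
+\int_0^L\bigl\{g\cdot r_t+\om\cdot(\ol M_s+\kp\times\ol M)-\td M\cdot B^{-1}\ol M_t\bigr\}\,ds .
\]
Since $|n(L,t)|=|F(t)|$ and $|r_{st}|\le|\om|$, we get $|\mathcal E'|\le C(1+\mathcal E)$.
So Proposition \ref{prop:t-local} continues the motion to all positive times, and by symmetry to all negative times.

If the state is smooth, we choose $F$ and $m$ equal near $t=0$ to the controls of a $C^\infty$ motion through it.
By uniqueness our motion is $C^\infty$ near $t=0$, so $h\mapsto\td w(h)\in L^2$ is smooth near $h=0$.
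Each step of the continuation depends smoothly on its initial value and initial time, and so does the trace $U(0,\cdot)\in L^2$ on that step (Lemmas \ref{lem:X}, \ref{lem:fixed} and \ref{lem:O}).
Hence $h\mapsto U(0,\cdot+h)$ is smooth near $h=0$ with values in $L^2$ of any bounded interval.
This means that $U(0,\cdot)$ is $C^\infty$.
So are the data at $s=0$, and Theorem \ref{thm:s-global} shows that the motion is $C^\infty$.
\end{proof}

\section{Controllability}
\label{sec:control}

\begin{theorem}
\label{thm:control}
Assume {\rm(F)} and $T>2L/c$, or {\rm(C)} and $T\ge2L/c$.
Then any two states are joined by a motion on $[0,T]$ satisfying the end condition.
If $T>2L/c$ and both states are smooth, the motion can be chosen $C^\infty$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:t-global}, there are two motions on $\RR$ satisfying the end condition, one through the first state at $t=0$ and one through the second state at $t=T$.
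We define data at $s=0$ as those of the first motion for $t<L/c$, and as those of the second for $t>T-L/c$.

On the remaining interval we proceed as follows.
Under (F) we keep $n^0=M^0=0$ and interpolate $r^0$ in $H^2$ and $R^0$ in $H^1$.
This is possible because the interval has positive length and $SO(3)$ is connected.
Under (C) we keep $r^0=0$, $R^0={\rm Id}$ and choose any $n^0,M^0\in L^2$.
No matching is needed in this case, so the interval may be a point.
If both motions are $C^\infty$ and the interval has positive length, we interpolate smoothly.

Theorem \ref{thm:s-global} gives a motion with these data, and it satisfies the end condition.
It agrees with the first motion where $|t|<(L-s)/c$, and with the second where $|t-T|<(L-s)/c$.
So its states at $t=0$ and $t=T$ are the given ones.
Its controls belong to $L^2(0,T)$ by Lemma \ref{lem:majorant}.
\end{proof}

The force propagates instantly, so the lower bound for $T$ does not follow from a finite speed of propagation.
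We use instead that unbounded strain travels along characteristics, whatever the controls are.

\begin{theorem}
\label{thm:sharp}
Assume {\rm(F)} or {\rm(C)}, and let $T<2L/c$.
There is a state such that $w(\cdot,T)\notin L^\infty$ for every motion on $[0,T]$ which starts from it and satisfies the end condition.
In particular, this state cannot be steered in time $T$ to an unstressed state of rest.
\end{theorem}

\begin{proof}
Consider any motion on $[0,T]$ and an eigenvalue $\lm$.
Put
\[
p_\lm:=1+|N|+\sum_{\mu\ne\lm}|w_\mu|^2 .
\]
By Lemma \ref{lem:null}, $f$ contains no term quadratic in $w_\lm$.
Hence
\[
|(\pd_t+\lm\pd_s)w_\lm|\le Cp_\lm(1+|w_\lm|).
\]
By Lemma \ref{lem:majorant}, $N$ and the $w_\mu$ with $\mu\ne\lm$ have majorants along directions transversal to $\pd_t+\lm\pd_s$.
So the integrals of $p_\lm$ along the characteristics of $w_\lm$ are essentially bounded.
By Gronwall's inequality, $1+|w_\lm|$ varies along almost every such characteristic by at most a fixed factor, which depends on the motion.

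The isometries $(\om,M)\mapsto\pm(\om,-M)$ anticommute with $A$, so they exchange the eigenspaces of $c$ and $-c$.
Under either end condition, one of them fixes $w(0,t)$.
Therefore $|w_c(0,t)|=|w_{-c}(0,t)|$ for almost every $t$.

Choose $0<\ep<L$ with $cT<2L-\ep$.
Take a state for which $w_{-c}\in L^2$ is not essentially bounded on $(L-\ep,L)$.
From each point $\sigma$ of this interval, follow the broken characteristic $s=|\sigma-ct|$.
It does not reach $s=L$ for $0\le t\le T$.
By the two preceding paragraphs,
\[
1+|w_{-c}(\sigma,0)|\le C\bigl(1+|w(|\sigma-cT|,T)|\bigr)
\]
for almost every $\sigma\in(L-\ep,L)$.
Hence $w(\cdot,T)\notin L^\infty$.
\end{proof}

With controls at both ends, the time is halved.

\begin{corollary}
If no condition is imposed at either end, any two states are joined by a motion on $[0,T]$ when $T>L/c$.
This fails when $T<L/c$.
\end{corollary}

\begin{proof}
The reflection $s\mapsto L-s$ preserves the form of \eqref{eq:rod}, after changing the signs of $e$, $\kp$, $\kp^0$, $M$ and $n$.
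So Theorem \ref{thm:s-global} can be used in both directions from $s=L/2$.
The two solutions of the coupled system have the same trace there, and together they form one motion.

Take motions through the two states from Proposition \ref{prop:t-global} under (F).
At $s=L/2$, use the data of the first for $t<L/(2c)$ and the data of the second for $t>T-L/(2c)$, and interpolate in between.
The resulting motion joins the two states, as in Theorem \ref{thm:control}.

If $cT<L-\ep$, the characteristics in the proof of Theorem \ref{thm:sharp} meet neither end, and that proof applies.
\end{proof}

\end{document}
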